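\documentclass[9pt,twocolumn,twoside]{osajnl}

\journal{ol}

\setboolean{shortarticle}{true}

\title{Exact Multipath Wave-Particle Duality for Partially Coherent Light}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The known duality relation between visibility and path distinguishability, for
classical light passing through $n$ slits, is saturated only by fully coherent
light. Here the exact relation is derived for any number of slits, any slit
intensities and any weights of the coherent modes. It is strictly stronger for
every partially coherent field, and it can always be saturated. The proof
extends the Schur--Horn theorem to include the interference intensity.
Explicit solutions are given, among them an $n$-slit form of the polarization
coherence theorem. The result extends to all input and output powers of a tree
of beam splitters.
\end{abstract}

\begin{document}

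\maketitle

Light can interfere, and it can be traced along a path, but Bohr's
complementarity principle \cite{bohr} forbids a full display of both in one
experiment. Wootters and Zurek \cite{wootters} made this quantitative for two
paths, and Englert \cite{englert} cast it as an inequality for an
interferometer with a path detector. Greenberger and Yasin \cite{greenberger}
found a similar inequality in which the path knowledge comes only from the
unequal intensities of the beams. This second kind of duality carries over to
classical optics. For two beams it has an exact form, the polarization
coherence theorem \cite{pct},
\begin{equation}
\mathcal{D}^2+\mathcal{V}^2=P^2 .
\label{pct}
\end{equation}
Here $\mathcal{D}=|I_1-I_2|/(I_1+I_2)$ is the distinguishability,
$\mathcal{V}$ is the fringe visibility, and $(1\pm P)/2$ are the eigenvalues
of the normalized coherence matrix.

Paul, Kamal and Qureshi \cite{pkq} carried classical duality over to $n$
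slits. Let $I_j$ be the intensity on the screen when only slit $j$ is open,
$I_{inc}=\sum_jI_j$ and $p_j=I_j/I_{inc}$. They used the visibility
\cite{tania}
\begin{equation}
\mathcal{V}_C=\frac{1}{n-1}\,\frac{I_{max}-I_{inc}}{I_{inc}},
\label{VC}
\end{equation}
and a distinguishability which can be written as
\begin{equation}
\sqrt{1-\mathcal{D}^2}=\frac{S^2-1}{n-1},\qquad S=\sum_j\sqrt{p_j}.
\label{D}
\end{equation}
Their result is
\begin{equation}
\mathcal{D}^2+\mathcal{V}_C^2\le 1 .
\label{pkq}
\end{equation}
Unlike (\ref{pct}), this takes no account of how coherent the light is.

Two other lines of work do take it into account. The first completes multipath
duality to a triality by adding a measure of mixedness or entanglement
\cite{durr,roy,tsui} (see \cite{review} for a review). These identities involve
coherence measures such as the mean square of the mutual coherences, and they
do not determine the height of the interference peak. The second line bounds
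optical responses using the weights of the coherent modes \cite{wolf}. It gives
the exact range of a single response, and the brightness theorems for waves
\cite{zhang,guo,miller}, but it leaves the individual beam intensities free.
Here we fix both the intensities and the mode weights, and find exactly how
much interference is possible.

Consider quasi-monochromatic light passing through $n$ equal, equally spaced
slits, and observed in the far zone. Let $\gamma_{jk}$ be the normalized mutual
coherence of the fields which reach a given point of the screen from slits $j$
and $k$. It includes the overlap of their polarizations and their propagation
phases. The coherence matrix
\begin{equation}
\rho_{jk}=\sqrt{p_jp_k}\,\gamma_{jk}
\end{equation}
is positive semidefinite with unit trace. Every such matrix can be realized, by
superposing its eigenvectors incoherently. Its eigenvalues
$\lambda_1\ge\dots\ge\lambda_n$ are the weights of the coherent modes, and we
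call $\lambda$ the spectrum. We label the slits so that $p_1\ge\dots\ge p_n$.
The intensity $I$ at the chosen point is given by
\begin{equation}
Q\equiv\frac{I}{I_{inc}}=u^\dagger\rho u,\qquad u=(1,\dots,1)^T .
\end{equation}
Moving along the screen, or inserting phase plates, conjugates $\rho$ by a
diagonal unitary matrix. This changes $Q$, but not $p$ or $\lambda$. The
visibility (\ref{VC}) is $(Q_{max}-1)/(n-1)$.

In this notation the earlier results give three bounds,
\begin{eqnarray}
Q&\le&S^2,\qquad Q\le n\lambda_1,\nonumber\\
Q&\le&1+\Big[n(n-1)\sum_j(\lambda_j^2-p_j^2)\Big]^{1/2}.
\label{old}
\end{eqnarray}
The first is (\ref{pkq}), and the second is the brightness bound \cite{zhang}.
The third follows by the Cauchy--Schwarz inequality from
$\sum_{j\ne k}|\rho_{jk}|^2=\sum_j(\lambda_j^2-p_j^2)$, which is the content of
the triality of \cite{roy}.

We look for all the constraints on $p$ and $Q$ at a fixed spectrum. For a
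Hermitian matrix $H$ with eigenvalues $\mu_1\ge\dots\ge\mu_n$ and orthonormal
eigenvectors $v_k$, define
\begin{equation}
F(H)=\sum_k\lambda_k\mu_k .
\end{equation}
By Ky Fan's maximum principle \cite{bhatia}, $F(H)$ is the largest value of
$\mathrm{tr}\,\rho H$ over matrices $\rho$ of spectrum $\lambda$, and it is
reached at $\rho=\sum_k\lambda_kv_kv_k^\dagger$. In particular $F$ is convex,
and $|F(H+T)-F(H)|\le\|T\|$ for Hermitian $T$, in the operator norm. Every
field therefore obeys
\begin{equation}
d\cdot p+cQ\le F(\mathrm{diag}\,d+c\,uu^\dagger)
\label{family}
\end{equation}
for all real vectors $d$ and all real numbers $c$.

The difficulty lies in the converse. Such inequalities describe only the convex
hull of the attainable values \cite{lpw}, and a mixture of two fields of
spectrum $\lambda$ generally has another spectrum. The hull can be much too
large. For example, at fixed $P>0$ the three normalized Stokes parameters cover
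a sphere, and not the ball inside it. We show in two steps that nothing of this
kind happens here.

The first step is to remove all degeneracies. Introduce the Hermitian matrix
\begin{equation}
T_{jk}=i\,\mathrm{sgn}(j-k),
\end{equation}
and let $H=T+\mathrm{diag}\,d+c\,uu^\dagger$. If an eigenvalue $\mu$ of $H$
were degenerate, it would have an eigenvector $w\ne0$ with $\sum_kw_k=0$. Let
$w_j$ be its first nonzero component, so that $\sum_{k>j}w_k=-w_j$. Row $j$ of
$Hw=\mu w$ then reads
\begin{equation}
\mu w_j=d_jw_j-i\sum_{k>j}w_k=(d_j+i)w_j .
\end{equation}
This is impossible, since $\mu$ is real. Hence $H$ has $n$ distinct eigenvalues
for \emph{every} real $d$ and $c$.

The second step uses only this property. Let $A_1,\dots,A_N$ be Hermitian
matrices such that $H_z=T+\sum_lz_lA_l$ has distinct eigenvalues for all real
$z$. Suppose that a real vector $a$ satisfies $z\cdot a\le F(\sum_lz_lA_l)$ for
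all $z$. In our case the $A_l$ are the $n$ slit projectors and $uu^\dagger$,
and $a=(p,Q)$. For $\epsilon>0$ put
\begin{equation}
\Phi(z)=F(H_z)-z\cdot a+\frac{\epsilon}{2}|z|^2 .
\end{equation}
Then $\Phi(z)\ge-\|T\|+\epsilon|z|^2/2$, while $\Phi(0)\le\|T\|$. So $\Phi$ has
a minimum, at a point where $\epsilon|z|^2\le4\|T\|$. Nondegenerate eigenvalues
are differentiable, with $\partial\mu_k/\partial z_l=v_k^\dagger A_lv_k$. Form
$\rho_\epsilon=\sum_k\lambda_kv_kv_k^\dagger$ from the eigenvectors of $H_z$ at
the minimum. The vanishing of the gradient of $\Phi$ gives
\begin{equation}
|\mathrm{tr}\,\rho_\epsilon A_l-a_l|=\epsilon|z_l|\le2\sqrt{\epsilon\|T\|}.
\end{equation}
Every $\rho_\epsilon$ has exactly the spectrum $\lambda$, and such matrices
form a compact set. Any limit point as $\epsilon\to0$ is therefore a field of
spectrum $\lambda$ with $\mathrm{tr}\,\rho A_l=a_l$ for all $l$. We have proved
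the following theorem.

\emph{A field with spectrum $\lambda$, slit intensities $p$ and screen
intensity $Q$ exists if and only if (\ref{family}) holds for all $d$ and $c$.
In particular, the attainable pairs $(p,Q)$ form a convex set.}

The idea of working with nondegenerate matrices has precedents. Jacobi matrices
play such a role in geometric proofs of the Schur--Horn theorem \cite{leite},
and degeneracies are known to govern the convexity of joint numerical ranges
\cite{poon,gutkin}. The theorem above is, to our knowledge, new.

The inequalities with $c=0$ are the Schur--Horn conditions \cite{horn}, which
are necessary and sufficient for $p$ to be compatible with $\lambda$:
\begin{equation}
\eta_m\equiv\sum_{j\le m}(\lambda_j-p_j)\ge0,\qquad m=1,\dots,n-1 .
\label{SH}
\end{equation}
We assume them from now on. By homogeneity only $c=\pm1$ remain. They show that
$Q$ takes exactly the values in $[Q_-,Q_+]$, where
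\begin{eqnarray}
Q_+&=&\inf_d\big[F(\mathrm{diag}\,d+uu^\dagger)-d\cdot p\big],\label{Qp}\\
Q_-&=&\sup_d\big[d\cdot p-F(\mathrm{diag}\,d-uu^\dagger)\big].
\end{eqnarray}
These limits hold at every point of the screen, so a field with $Q=Q_+$ has its
highest peak at the chosen point. We arrive at the duality relation
\begin{equation}
\mathcal{V}_C\le\mathcal{V}_+\equiv\frac{Q_+(p,\lambda)-1}{n-1}.
\label{main}
\end{equation}
\emph{For every $n$, and every compatible $p$ and $\lambda$, some field
saturates (\ref{main}).} No upper bound on $\mathcal{V}_C$ in terms of the
intensities and the spectrum can be stronger, whatever measures of
distinguishability or mixedness it uses. Evaluating (\ref{Qp}) is a convex
minimization.

Let us check this relation in some limits. For coherent light
$\rho=xx^\dagger$ with $|x_j|^2=p_j$, so $Q_+=S^2$ and we recover (\ref{pkq}).
For equal intensities $d=0$ gives $Q_+\le n\lambda_1$, and this is reached by
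taking the Fourier vectors as the modes. The relation also has the expected
monotonicity. As a function of the unordered intensities, $Q_+$ is concave and
symmetric. Hence moving intensity from a dimmer slit to a brighter one never
raises $\mathcal{V}_+$.

Next we solve (\ref{Qp}) explicitly in three situations. In the first, the
spectrum is arbitrary and the slits are divided into the $m$ brightest and the
rest. Let $e$ and $f$ be the normalized uniform vectors on the two groups. Take
$d_j=t\ge0$ on the first group, $d_j=0$ on the second, and
$H=\mathrm{diag}\,d+uu^\dagger$. As usual for two projectors \cite{lenard}, the
problem reduces to a plane. The nonconstant Fourier vectors of the two groups
are eigenvectors of $H$, with eigenvalues $t$ and $0$ respectively. On the
plane of $e$ and $f$, $H$ acts as $t\,ee^\dagger+uu^\dagger$. It has one
eigenvalue above $t$ and one in $[0,t]$, and these are $\mu_1$ and $\mu_{m+1}$.
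Write $v_1=e\cos\theta+f\sin\theta$. As $t$ runs from $0$ to $\infty$,
$\sin^2\theta$ runs continuously from $1-m/n$ to $0$.

Put $\delta_m=\lambda_1-\lambda_{m+1}$. The field
$\sum_k\lambda_kv_kv_k^\dagger$ is uniform within each group, and it has
\begin{eqnarray}
\eta_m(t)&=&\delta_m\sin^2\theta,\nonumber\\
Q(t)&=&n\lambda_{m+1}
+\delta_m\big(\sqrt m\cos\theta+\sqrt{n-m}\sin\theta\big)^2 .\nonumber
\end{eqnarray}
It saturates (\ref{family}), so every field obeys
$Q\le Q(t)+t[\eta_m-\eta_m(t)]$. Choose $t$ so that $\eta_m(t)=\eta_m$, or let
$t\to\infty$ if $\eta_m=0$. For $\eta_m\le(1-m/n)\delta_m$ this gives
\begin{equation}
Q_+\le n\lambda_{m+1}
+\Big[\sqrt{m(\delta_m-\eta_m)}+\sqrt{(n-m)\eta_m}\Big]^2 .
\label{twolevel}
\end{equation}
\emph{Equality holds whenever the intensities are uniform within each group.}
If such intensities have a larger $\eta_m$, they lie between those of the $t=0$
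field and the uniform ones, and concavity gives $Q_+=n\lambda_1$. For $n=2$ we
have $\delta_1=P$ and $\mathcal{D}=P-2\eta_1$. Then (\ref{twolevel}) becomes
$\mathcal{V}_+^2=4\eta_1(P-\eta_1)=P^2-\mathcal{D}^2$, in agreement with
(\ref{pct}).

The gain over the earlier bounds can be arbitrarily large. Take $r\ge2$ modes
of equal weight and $n=r^3$ slits. Let $m=r^2$ of the slits share a fraction
$1-r^{-2}$ of the light equally, and let the others share the remainder
equally. Then (\ref{twolevel}) gives $Q_+=4(r-1)$, whereas each of the three
bounds in (\ref{old}) is at least $r^2$.

The second situation is that of arbitrary intensities spread over many slits.
Define a level $h\in(0,\sqrt{p_1}]$, clipped amplitudes $b_j$ and excess
intensities $q_j$ by
\begin{equation}
b_j=\min(\sqrt{p_j},h),\quad\sum_jb_j^2=\lambda_1,\quad q_j=p_j-b_j^2 .
\label{clip}
\end{equation}
Such clipping is familiar from beamforming under power constraints
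\cite{loyka}. Given any field with $Q>0$, put $x=\rho u/\sqrt Q$. Then
$\sum_jx_j=\sqrt Q$. Also $|x_j|^2\le p_j$ by the Cauchy--Schwarz inequality,
and $\|x\|^2\le\lambda_1$ because $\rho^2\le\lambda_1\rho$. On
$0\le s\le\sqrt{p_j}$ the function $s-s^2/(2h)$ is largest at $s=b_j$. Setting
$s=|x_j|$ and summing over $j$, we find
$\sqrt Q\le\sum_jb_j+(\|x\|^2-\lambda_1)/(2h)$. Therefore
\begin{equation}
Q_+\le\Big[\sum_j\min(\sqrt{p_j},h)\Big]^2 .
\label{water}
\end{equation}

To see when this is reached, let $\lambda_r$ be the smallest nonzero weight,
and suppose that $q_1\le\lambda_r/2$. Since $\sum_jq_j=\lambda_2+\dots+\lambda_r$,
the set $B$ of slits with $q_j>0$ has at least $2(r-1)$ members. Choose $r-1$
disjoint pairs in $B$. Let $w_2,\dots,w_r$ be vectors with entries
$(1,-1)/\sqrt2$ on these pairs and zero elsewhere. They are orthogonal to $u$
and to $b$. Hence
\begin{equation}
\rho=bb^\dagger+\sum_{k=2}^r\lambda_kw_kw_k^\dagger
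\end{equation}
has spectrum $\lambda$ and $Q=(\sum_jb_j)^2$. By varying the pairs, its excess
intensities can be made any rearrangement within $B$ of
\[
(\lambda_2/2,\lambda_2/2,\dots,\lambda_r/2,\lambda_r/2,0,\dots,0).
\]
This vector majorizes $q$, because it has the same sum and none of its nonzero
entries is below $q_1$. So $q$ is a convex combination of its rearrangements
\cite{bhatia}. The convexity theorem now supplies a field with intensities $p$,
the same spectrum and the same $Q$. \emph{Thus (\ref{water}) is an equality if
$q_1\le\lambda_r/2$, and in particular if no slit carries more than half the
weight of the weakest mode.}

The bound (\ref{water}) also sharpens (\ref{pkq}) in its own variables. By
concavity of the square root, and since $h^2\le\lambda_1$,
\begin{eqnarray}
S-\sum_jb_j&=&\sum_{j\in B}\Big(\sqrt{h^2+q_j}-h\Big)\nonumber\\
&\ge&\sqrt{h^2+1-\lambda_1}-h\;\ge\;1-\sqrt{\lambda_1}.\nonumber
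\end{eqnarray}
With (\ref{D}), every field therefore satisfies
\begin{eqnarray}
&&\big[1+(n-1)\mathcal{V}_C\big]^{1/2}+1-\sqrt{\lambda_1}\nonumber\\
&&\qquad\le\Big[1+(n-1)\sqrt{1-\mathcal{D}^2}\Big]^{1/2}.
\label{gap}
\end{eqnarray}
Dropping the term $1-\sqrt{\lambda_1}$ gives back (\ref{pkq}). So (\ref{main})
is strictly stronger than (\ref{pkq}) unless the light is fully coherent.

The third situation is that of two modes, with arbitrary intensities. It
includes spatially coherent light with a Jones vector $(x_j,y_j)$ at slit $j$.
Then $\rho=xx^\dagger+yy^\dagger$ and $\lambda_{1,2}=(1\pm P)/2$, where $P$ is
the degree of polarization of the total transmitted light. We take $P<1$, and
discard any dark slits in computing $Q_+$. If $p_1=\lambda_1$, the first slit
is itself an eigenvector of $\rho$. The remaining slits are then mutually
coherent, and $Q_+=\lambda_1+(\sum_{j\ge2}\sqrt{p_j})^2$. So let
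$p_1<\lambda_1$. The answer depends on whether
\begin{equation}
\sqrt{q_1}\le\sum_{j\ge2}\sqrt{q_j}.
\label{polygon}
\end{equation}
If this holds, the lengths $\sqrt{q_j}$ form a closed polygon. There are then
complex $y_j$ with $|y_j|^2=q_j$ and $\sum_jy_j=0$. The vector $y$ is
orthogonal to $b$, and the Jones vectors $(b_j,y_j)$ saturate (\ref{water}).

Suppose that (\ref{polygon}) fails. The expression minimized in (\ref{Qp}) is
unchanged by adding a constant to $d$, and is not increased by sorting $d$ in
decreasing order. For sorted $d$ it is at least
\[
F(\mathrm{diag}\,d)-d\cdot p=\sum_{m<n}\eta_m(d_m-d_{m+1}).
\]
All the $\eta_m$ are now positive, so the infimum is attained at some sorted
$d$. With $H=\mathrm{diag}\,d+uu^\dagger$, a field having $Q=Q_+$ satisfies
$\mathrm{tr}\,\rho H=F(H)$. By the equality case of Ky Fan's principle,
$\rho=xx^\dagger+yy^\dagger$, where $x$ and $y$ are orthogonal eigenvectors of
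$H$ for $\mu_1$ and $\mu_2$, with squared norms $\lambda_1$ and $\lambda_2$.
The eigenvalue equation is
\begin{equation}
(\mu-d_j)w_j=\sum_kw_k ,
\label{secular}
\end{equation}
and the eigenvalues interlace as $\mu_1>d_1\ge\mu_2\ge d_2\ge\mu_3\ge\cdots$.
Thus we may take $x_j$ to be a positive multiple of $1/(\mu_1-d_j)$.

If $d_1=d_2$, then $\mu_2=d_1$. Equation (\ref{secular}) gives $\sum_jy_j=0$,
with $y_j=0$ wherever $d_j<d_1$. It follows that $x_j=\min(\sqrt{p_j},x_1)$,
so $x=b$ and $|y_j|^2=q_j$. The polygon would then close, contrary to
assumption. Hence $d_1>d_2$, and $\mu_2$ is the root of
$\sum_j1/(\mu-d_j)=1$ lying strictly between them. We may take $y_j$ to be a
positive multiple of $1/(\mu_2-d_j)$. Eliminating $d_j$ shows that all the
Jones vectors lie on one hyperbola:
\begin{eqnarray}
&&\frac{\alpha}{x_j}-\frac{\beta}{y_j}=1,\qquad x_j^2+y_j^2=p_j,\nonumber\\
&&\sum_jx_j^2=\lambda_1,\qquad\sum_jx_jy_j=0 .
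\label{hyperbola}
\end{eqnarray}
Here $y_1<0$, while $\alpha$, $\beta$, all the $x_j$ and the other $y_j$ are
positive.

Conversely, every solution with these signs is optimal. Multiplying the first
equation by $x_jy_j$ and summing gives
$\sum_jx_j/\alpha=\sum_jy_j/\beta\equiv\tau>0$. For $d_j=-\tau\alpha/x_j$, the
vectors $x$ and $y$ solve (\ref{secular}) with $\mu=0$ and $\mu=-\tau$. Now
$d_j+\tau=-\tau\beta/y_j$ is negative for all $j\ge2$. By interlacing, $0$ and
$-\tau$ are the two largest eigenvalues, so the field saturates
(\ref{family}). We have obtained an $n$-slit polarization coherence theorem.

\emph{For two-mode light with $p_1<\lambda_1$, the bound (\ref{water}) is an
equality if (\ref{polygon}) holds. Otherwise (\ref{hyperbola}) has a solution
with the stated signs, and any such solution gives}
\begin{equation}
Q_+=\Big(\sum_jx_j\Big)^2+\Big(\sum_jy_j\Big)^2 .
\end{equation}
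Each $(x_j,y_j)$ is an intersection of a circle with the hyperbola. So only two
numbers, $\alpha$ and $\beta$, have to be found, however many slits there are.
This also solves the three-slit problem for every spectrum. Subtracting
$\lambda_3$ times the identity from $\rho$ leaves at most two modes, and lowers
$Q$ by $3\lambda_3$.

As an example take $p=(0.49,0.49,0.01,0.01)$ and $P=0.48$. Then $h=0.6$, the
polygon closes, and $\mathcal{V}_+=0.32$. The three bounds in (\ref{old}) allow
visibilities of about $0.52$, $0.65$ and $0.42$.

Finally, the convexity theorem allows much more to be prescribed. Suppose the
screen intensity is recorded for several sets $M$ of open slits, any two of
which are nested or disjoint. Such a family can be enlarged to a binary tree of
$2n-1$ sets. Its root is the full array, its leaves are the single slits, and
every set which is not a leaf splits into two parts $L$ and $R$. Let $u_M$ be
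$u$ with its entries outside $M$ set to zero. The observables are now
$u_Mu_M^\dagger$, and we choose
\begin{equation}
T=i\sum_{\mathrm{splits}}\big(u_Lu_R^\dagger-u_Ru_L^\dagger\big).
\end{equation}
Let $H=T+\sum_Mz_Mu_Mu_M^\dagger$ with real $z_M$. We claim that $Hw=\mu w$ and
$u^\dagger w=0$ force $w=0$. This is clear for one slit. In general, split the
root into $L$ and $R$, and put $s=u_L^\dagger w=-u_R^\dagger w$. The rows in
$L$ read
\begin{equation}
H_Lw_L-is\,u_L=\mu w_L ,
\end{equation}
where $H_L$ is the Hermitian matrix of the same form on the subtree $L$.
Multiplying by $w_L^\dagger$ and taking the imaginary part gives $s=0$. Then
$w_L=0$ by induction, and likewise $w_R=0$. So $H$ is never degenerate, and the
second step of our proof applies unchanged.

\emph{At any fixed spectrum, the $2n-1$ intensities $Q_M=u_M^\dagger\rho u_M$
fill exactly the convex set on which
$\sum_Mz_MQ_M\le F(\sum_Mz_Mu_Mu_M^\dagger)$ for all real $z$.}

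The proof holds for any $u$ with nonzero entries. It therefore covers a
lossless tree of beam splitters with any nontrivial splitting ratios, in which
arm $M$ carries the power $Q_M/\|u_M\|^2$. The power in the spare port of each
splitter follows by subtraction. We thus obtain the exact joint range of all
$n$ input powers and all $n$ output powers. No further independent observable
can be added. The $2n-1$ matrices $u_Mu_M^\dagger$ are linearly independent and
their span contains the identity, so one more would give a convex hull of
dimension $2n-1$. Normalized coherent fields have only $2n-2$ real parameters,
and cannot fill it.

All of this applies also to a single quantum particle, with $\rho$ its reduced
density matrix in the path basis. If the particle and a path detector share a
pure state, $\lambda$ is their Schmidt spectrum. Then (\ref{main}) is the exact
trade-off between path probabilities, visibility and entanglement.

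One should keep in mind that (\ref{main}) concerns the measured visibility
(\ref{VC}). This equals the coherence $\sum_{j\ne k}|\rho_{jk}|/(n-1)$ when all
the phases can be aligned, as was assumed in \cite{pkq}. Otherwise the
coherence may exceed $\mathcal{V}_+$. For $n=3$ and
$\rho=(1-uu^\dagger/3)/2$ it is $1/2$, while $\mathcal{V}_+=1/4$. We have not
determined the largest value of this coherence, or the smallest possible height
of the peak, at given $p$ and $\lambda$.

To summarize, we have found the largest multipath visibility allowed by given
slit intensities and coherent-mode weights, for any number of slits. The
relation reduces to that of Paul, Kamal and Qureshi for coherent light, and is
strictly stronger for all other light. It has been solved explicitly for two
levels of intensity, for light spread over many slits, for all two-mode fields
and for all three-slit fields. Its sharpness comes from an extension of the
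Schur--Horn theorem, which also gives the attainable powers in every port of a
tree interferometer.

\begin{thebibliography}{99}

\bibitem{bohr} N. Bohr, ``The quantum postulate and the recent development of
atomic theory,'' {\em Nature} {\bf 121}, 580 (1928).

\bibitem{wootters} W. K. Wootters, W. H. Zurek, ``Complementarity in the
double-slit experiment: Quantum nonseparability and a quantitative statement of
Bohr's principle,'' {\em Phys. Rev. D} {\bf 19}, 473 (1979).

\bibitem{englert} B.-G. Englert, ``Fringe visibility and which-way information:
an inequality,'' {\em Phys. Rev. Lett.} {\bf 77}, 2154 (1996).

\bibitem{greenberger} D. M. Greenberger, A. Yasin, ``Simultaneous wave and
particle knowledge in a neutron interferometer,'' {\em Phys. Lett. A}
{\bf 128}, 391 (1988).

\bibitem{pct} J. H. Eberly, X.-F. Qian, A. N. Vamivakas, ``Polarization
coherence theorem,'' {\em Optica} {\bf 4}, 1113 (2017).

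\bibitem{pkq} B. Paul, S. Kamal, T. Qureshi, ``Multipath wave-particle duality
in classical optics,'' {\em Opt. Lett.} {\bf 45}, 3204 (2020);
arXiv:2003.04585.

\bibitem{tania} T. Paul, T. Qureshi, ``Measuring quantum coherence in
multi-slit interference,'' {\em Phys. Rev. A} {\bf 95}, 042110 (2017).

\bibitem{durr} S. D\"urr, ``Quantitative wave-particle duality in multibeam
interferometers,'' {\em Phys. Rev. A} {\bf 64}, 042113 (2001).

\bibitem{roy} A. K. Roy, N. Pathania, N. K. Chandra, P. K. Panigrahi,
T. Qureshi, ``Coherence, path predictability, and I concurrence: A triality,''
{\em Phys. Rev. A} {\bf 105}, 032209 (2022); arXiv:2111.06068.

\bibitem{tsui} Y. T. Tsui, S. Kim, ``Generalized wave-particle-mixedness
triality for $n$-path interferometers,'' arXiv:2401.04370 (2024).

\bibitem{review} D. S. Starke, J. Maziero, M. L. W. Basso, T. Qureshi,
``Bohr's complementarity,'' arXiv:2605.26375 (2026).

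\bibitem{wolf} E. Wolf, ``New theory of partial coherence in the
space-frequency domain. Part I,'' {\em J. Opt. Soc. Am.} {\bf 72}, 343 (1982).

\bibitem{zhang} H. Zhang, C. W. Hsu, O. D. Miller, ``Scattering concentration
bounds: brightness theorems for waves,'' {\em Optica} {\bf 6}, 1321 (2019).

\bibitem{guo} C. Guo, S. Fan, ``Unitary control of partially coherent waves. I.
Absorption,'' {\em Phys. Rev. B} {\bf 110}, 035430 (2024).

\bibitem{miller} D. A. B. Miller, ``Maximum brightness theorem for waves,''
arXiv:2608.12578 (2026).

\bibitem{bhatia} R. Bhatia, {\em Matrix Analysis} (Springer, New York, 1997),
Chaps. II and III.

\bibitem{lpw} C.-K. Li, Y.-T. Poon, Y.-S. Wang, ``Joint numerical ranges and
commutativity of matrices,'' arXiv:2002.02768 (2020).

\bibitem{leite} R. S. Leite, T. R. W. Richa, C. Tomei, ``Geometric proofs of
some theorems of Schur-Horn type,'' {\em Linear Algebra Appl.} {\bf 286}, 149
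(1999).

\bibitem{poon} Y. T. Poon, ``Generalized numerical ranges, joint positive
definiteness and multiple eigenvalues,'' {\em Proc. Amer. Math. Soc.}
{\bf 125}, 1625 (1997).

\bibitem{gutkin} E. Gutkin, E. A. Jonckheere, M. Karow, ``Convexity of the
joint numerical range: topological and differential geometric viewpoints,''
{\em Linear Algebra Appl.} {\bf 376}, 143 (2004).

\bibitem{horn} A. Horn, ``Doubly stochastic matrices and the diagonal of a
rotation matrix,'' {\em Amer. J. Math.} {\bf 76}, 620 (1954).

\bibitem{lenard} A. Lenard, ``The numerical range of a pair of projections,''
{\em J. Funct. Anal.} {\bf 10}, 410 (1972).

\bibitem{loyka} S. Loyka, ``The capacity of Gaussian MIMO channels under total
and per-antenna power constraints,'' {\em IEEE Trans. Commun.} {\bf 65}, 1035
(2017).

\end{thebibliography}
\end{document}
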